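\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,latexsym}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{corollary}[thm]{Corollary}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Beyond Barnette's conjecture]{Cubic $3$-connected bipartite apex graphs are hamiltonian and the planar ones are Hamilton-laceable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barnette's conjecture, recently proved by OpenAI, says that cubic $3$-connected planar bipartite graphs are hamiltonian. We show that planarity can be weakened: a cubic $3$-connected bipartite graph is hamiltonian whenever the deletion of one vertex makes it planar. For the planar graphs we obtain a stronger conclusion. Any two vertices from different colour classes are joined by a Hamilton path, even if one edge is forbidden at each of them. We also show that every cubic $3$-connected planar bipartite graph of order $n$ has more than $\sqrt{n}+1$ Hamilton cycles.
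\end{abstract}

\keywords{Barnette's conjecture, apex graphs, Hamilton-laceable graphs, number of Hamilton cycles, Tutte states}

\maketitle

\section{Introduction}

All graphs are finite. They are also simple, except that plane duals and one auxiliary graph may have parallel edges. Our terminology follows Diestel \cite{diestel}. Plane graphs are drawn on the oriented sphere. The two colour classes of a bipartite graph are called \textit{black} and \textit{white}.

Let $\mathcal C$ be the family of all cubic $3$-connected bipartite graphs and let $\mathcal P$ consist of its planar members. Barnette \cite{barnette} conjectured in 1969 that all graphs of $\mathcal P$ are hamiltonian. Tutte \cite{tutte71} conjectured the same for $\mathcal C$, but Horton found a counterexample (see \cite{bondy}). The smallest counterexamples have $50$ vertices \cite{bgm}.

For a long time Barnette's conjecture was known only under restrictions on the faces. Goodey \cite{goodey} settled the case of faces of size at most $6$, and Schnieders \cite{schnieders} the case of faces of size at most $8$. Call a face \textit{big} if it has size at least $6$. Florek \cite{florek} proved the conjecture for graphs in which each face is adjacent to at most four big faces. He also gave a lower bound on the number of Hamilton cycles when every vertex lies on a big face and on a quadrilateral. In 2026 the full conjecture was proved by OpenAI \cite{openai} (see also the exposition of Li \cite{li}). By equivalences due to Kelmans \cite{kelmans}, Hertel \cite{hertel} and Gorsky, Steiner and Wiederrecht \cite{gsw}, it follows that in every Pfaffian graph of $\mathcal C$ each path of length $3$ lies on a Hamilton cycle. This is the strongest earlier result in this direction that we know of.

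We go beyond it by studying the following plane graphs, which are not cubic.

\begin{definition}\label{def:adm}
Let $\Gamma$ be a $2$-connected plane bipartite graph of maximum degree at most $3$, with black class $B$ and white class $W$. We call $\Gamma$ \textit{admissible} if every subgraph $K$ of $\Gamma$ containing a white vertex satisfies
\begin{equation}\label{eq:adm}
|E(K)|\leqslant |B\cap V(K)|+2|W\cap V(K)|-2,
\end{equation}
and equality holds for $K=\Gamma$.
\end{definition}

The next theorem is prepared in Sections $2$ and $3$ and proved in Section $4$.

\begin{theorem}\label{thm:adm}
Let $\Gamma$ be admissible.
\begin{enumerate}
\item[($a$)] Suppose that all black vertices have degree $3$. Then $\Gamma$ has exactly three vertices of degree $2$, and any two of them are the ends of a Hamilton path. If all three lie on one face, then the three paths can be chosen so that every black vertex is incident with an edge common to all of them.
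\item[($b$)] Suppose that the vertices of degree $2$ are two white vertices $w,v$ and two black vertices $z,b$. If some face contains $w$ and $z$, and some face contains $v$ and $b$, then $\Gamma$ has a Hamilton path from $w$ to $b$.
\end{enumerate}
\end{theorem}

The remaining statements of this section are derived from Theorem \ref{thm:adm} in Section $5$. A graph is \textit{apex} if it has a vertex whose deletion leaves a planar graph. Our main result is that Tutte's conjecture is true for apex graphs.

\begin{theorem}\label{thm:apex}
Let $G\in\mathcal C$ and let $z$ be a vertex such that $G-z$ is planar. Then for every edge $e$ incident with $z$ the graph $G$ has a Hamilton cycle avoiding $e$.
\end{theorem}

No condition is placed on the position of the three neighbours of $z$ in $G-z$. Theorem \ref{thm:apex} contains Barnette's conjecture, and so the hamiltonicity theorem of \cite{florek}. It is not contained in the result on Pfaffian graphs, as $K_{3,3}$ already shows. It also applies to some planar graphs which are not bipartite.

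\begin{corollary}\label{cor:two}
A cubic $3$-connected graph is hamiltonian if
\begin{enumerate}
\item[($a$)] it is bipartite and can be made planar by deleting one edge, or
\item[($b$)] it is planar and can be made bipartite by deleting at most two edges.
\end{enumerate}
\end{corollary}

In a graph of $\mathcal C$ the ends of a Hamilton path have different colours. The graph is \textit{Hamilton-laceable} if every two vertices of different colours are the ends of such a path (see, for example, Simmons \cite{simmons}). Our second main result shows that all graphs of $\mathcal P$ have this property.

\begin{theorem}\label{thm:lace}
Let $G\in\mathcal P$, let $w$ and $b$ be vertices of different colours, and let $e$ and $f$ be edges incident with $w$ and $b$, respectively. Then $G$ has a Hamilton path from $w$ to $b$ which avoids $e$ and $f$.
\end{theorem}

For adjacent $w$ and $b$ this is the known statement on paths of length $3$. One cannot forbid two edges at the same end (see Remark \ref{rem:sharp}). Finally, we obtain a bound on the number of Hamilton cycles which needs no assumption on the faces.

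\begin{proposition}\label{prop:count}
If $G\in\mathcal P$ has $n$ vertices and $h$ Hamilton cycles, then $(h-1)(h-2)\geqslant n$. In particular, $h>\sqrt n+1$.
\end{proposition}

The prisms in $\mathcal P$ have $n/2+2$ Hamilton cycles, so the best possible bound is at most linear. We have not been able to prove a linear bound. Nor do we know whether every graph of $\mathcal C$ which becomes planar after deleting two vertices is hamiltonian.

Our method extends that of \cite{openai}. From that paper we take the pairs of states (the states go back to Tutte \cite{tutte75}), the flow argument for their existence, the counting in a disk, the evaluation of one weighted sum in two ways, and the passage from a spanning tree to a matching. There the dual graph is a triangulation, a pair is a union of cycles, and all these cycles contribute the same phase. Here the dual graph has faces of length $2$ in arbitrary positions, which change the phases. We compensate for this by a permutation sign and by circulations of both signs. In part $(b)$ of Theorem \ref{thm:adm} a pair also contains a path, and Lemma \ref{lem:path} is needed to control its phase. We give all proofs in full and do not use the theorem of \cite{openai}.

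\section{Pairs of states in the dual graph}

In Sections $2$--$4$ the graph $\Gamma$ satisfies the assumptions of part $(a)$ or of part $(b)$ of Theorem \ref{thm:adm}, and we speak of Case $(a)$ and Case $(b)$. Let $F$ be the set of faces of $\Gamma$. Since $|E(\Gamma)|=|B|+2|W|-2$, Euler's formula gives $|F|=|W|$. If $d_B$ and $d_W$ are the numbers of black and of white vertices of degree $2$, then $|E(\Gamma)|=3|B|-d_B=3|W|-d_W$, and hence $d_B+2d_W=6$. So in Case $(a)$ there are exactly three vertices of degree $2$.

We fix a face $p$, called the \textit{root}. In Case $(a)$ let $w$ be any vertex of degree $2$ and let $p$ be any face containing $w$. In Case $(b)$ let $p$ be a face containing $w$ and $z$, let $p'$ be the other face containing $z$, and let $q$ be a face containing $v$ and $b$. We allow $q=p$ and $q=p'$.

Let $T$ be the dual of $\Gamma$. Its vertex set is $F$, and we identify its faces with the vertices of $\Gamma$. As $\Gamma$ is $2$-connected, every face of $T$ is bounded by a cycle of length $3$ (a \textit{triangle}) or of length $2$ (a \textit{digon}). Each edge of $T$ lies on one black and one white face. We write $V(t)\subseteq F$ for the set of vertices of a face $t$ of $T$, and $B_3$ for the set of black triangles. Put $A=B_3$ in Case $(a)$, and $A=B_3\cup\{0\}$ in Case $(b)$, where $0$ is a new symbol.

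\begin{definition}\label{def:pair}
A \textit{pair} $(r,s)$ consists of two bijections $r,s\colon A\to F\setminus\{p\}$, called its \textit{states}, such that
\begin{enumerate}
\item[($1$)] $r(t)$ and $s(t)$ are distinct vertices of $t$, for every $t\in B_3$,
\item[($2$)] in Case $(b)$, $r(0)\in V(b)$ and $s(0)=p'$.
\end{enumerate}
\end{definition}

In Case $(b)$ we regard $r(0)$ as the image of the digon $b$. Thus $r$ assigns to every black face of $T$, apart from $z$ in Case $(b)$, one of its vertices. Every vertex other than $p$ is assigned exactly once.

\begin{lemma}\label{lem:exist}
There exists a pair.
\end{lemma}

\begin{proof}
Join each $t\in B$ to all elements of $V(t)\setminus\{p\}$. In the resulting bipartite graph we look for a subgraph in which every $t\in B$ has degree $\deg_\Gamma(t)-1$ and every element of $F\setminus\{p\}$ has degree $2$. The two totals agree, because $|E(\Gamma)|-|B|=2(|F|-1)$. By the max-flow min-cut theorem the subgraph exists if
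\[
\sum_{t\in B}\min\{\deg_\Gamma(t)-1,\,|V(t)\cap S|\}\geqslant 2|S|
\qquad\text{for all } S\subseteq F\setminus\{p\}.
\]
With $Y=F\setminus S$ this inequality reads
\begin{equation}\label{eq:hall}
\sum_{t\in B}\max\{0,\,|V(t)\cap Y|-1\}\leqslant 2|Y|-2 .
\end{equation}

Delete from $\Gamma$ all edges both of whose faces belong to $Y$. Suppose that $m$ edges are deleted and that the remaining graph has $c$ components, of which $c_0$ are single black vertices. The term of $t$ in \eqref{eq:hall} is the number of deleted edges at $t$, less one if all edges at $t$ are deleted. So the left side of \eqref{eq:hall} equals $m-c_0$. Adding \eqref{eq:adm} over the other $c-c_0$ components, we get
\[
|E(\Gamma)|-m\leqslant |B|-c_0+2|W|-2(c-c_0),
\]
that is, $m\geqslant 2c-2-c_0$. The remaining graph has at least $|S|+1$ faces, since the faces in $S$ survive and $p\notin S$. Hence $c\geqslant m-|Y|+2$ by Euler's formula. The last two inequalities give $m-c_0\leqslant 2|Y|-2$, which is \eqref{eq:hall}.

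Take the subgraph and, in Case $(b)$, identify $z$ and $b$ to a single vertex $0$. We obtain a $2$-regular bipartite multigraph with classes $A$ and $F\setminus\{p\}$. It splits into two perfect matchings $r$ and $s$. In Case $(b)$ we name them so that $r$ contains the edge coming from $b$. Then $(r,s)$ is a pair.
\end{proof}

For a directed edge $e$ of $T$ put $\delta(e)=1$ if its black face lies on its left, and $\delta(e)=-1$ otherwise. Functions of directed edges are extended to sets of directed edges by summation.

Let $C$ be a cycle of $T$ avoiding $p$. Its \textit{interior} is the open disk bounded by $C$ which does not contain $p$, and $C$ is oriented \textit{positively} if the interior lies on its left. Denote by $\kappa(C)$ the number of white digons in the interior. A face incident with $p$ never lies in the interior. In particular, $w$ does not, and in Case $(b)$ neither does $z$.

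\begin{lemma}\label{lem:disk}
Let $C$ be a positively oriented cycle of $T$ avoiding $p$. Suppose that its interior contains $I$ vertices, $n_3$ black triangles and $n_2$ black digons, and that $\beta$ edges of $C$ have their black face in the interior. Then
\[
\delta(C)=3(I+\beta-n_3-1)+\kappa(C)-n_2 .
\]
\end{lemma}

\begin{proof}
Let $\beta'=|C|-\beta$, so that $\delta(C)=\beta-\beta'$. Let $n_W$ be the number of white faces and $m$ the number of edges in the closed disk. Counting these edges by their black and by their white faces gives
\[
m=3n_3+2n_2+\beta'=3n_W-\kappa(C)+\beta .
\]
Euler's formula says that $(I+\beta+\beta')-m+(n_3+n_2+n_W)=1$. Hence $n_W=1-I-\beta+2n_3+n_2$. Substitute this into $\beta-\beta'=3n_3+2n_2-3n_W+\kappa(C)$.
\end{proof}

For a pair $(r,s)$ let $Q(r,s)$ be the set of directed edges obtained by taking, in every $t\in B_3$, the edge of $t$ from $r(t)$ to $s(t)$. Different triangles give different edges. In Case $(a)$ every vertex other than $p$ has one incoming and one outgoing edge. So $Q(r,s)$ is a union of disjoint directed cycles, which we call the \textit{circuits} of the pair. In Case $(b)$ the same degrees occur, except that $p'$ has no incoming edge and $r(0)$ has no outgoing edge. So $Q(r,s)$ is a disjoint union of circuits and of a directed path $L(r,s)$ from $p'$ to $r(0)$, possibly of length $0$.

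\begin{lemma}\label{lem:circuit}
Let $C$ be a circuit of a pair. Then $\delta(C)=\kappa(C)-3$ if $C$ is oriented positively, and $\delta(C)=3-\kappa(C)$ otherwise. In Case $(a)$ we have $\kappa(C)\leqslant 2$. In Case $(b)$ we have $\kappa(C)\leqslant 1$, and $b$ is not in the interior of $C$.
\end{lemma}

\begin{proof}
The bounds on $\kappa(C)$ hold because $w$ is not in the interior. In Case $(b)$ an edge of the digon $z$ followed by $L(r,s)$ joins $p$ to a vertex of $b$ without meeting $C$. So $b$ is not in the interior, and $n_2=0$ in both cases.

The state $r$ maps the black triangles of the interior to vertices of the closed disk. Every interior vertex is the image of such a triangle. A vertex of $C$ is the image of the black face of its outgoing edge, and this face is in the interior for exactly $\beta$ vertices. Hence $n_3=I+\beta$, and we apply Lemma \ref{lem:disk}.
\end{proof}

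\section{A state which yields a spanning tree}

Let $(r,s)$ be a pair. Denote by $P(r)$ the spanning subgraph of $T$ which contains, for every $t\in B_3$, the edge of $t$ opposite to $r(t)$. In Case $(b)$ we add to $P(r)$ one edge of the digon $z$, fixed once and for all. Thus $P(r)$ has $|A|=|F|-1$ edges. The aim of this section is the following theorem.

\begin{theorem}\label{thm:tree}
There exists a pair $(r,s)$ such that $P(r)$ is a spanning tree of $T$.
\end{theorem}

We first prove two lemmas on the path $L(r,s)$. Both concern Case $(b)$ only.

Let $R$ be the path of $\Gamma$ which runs from $b$ to $v$ along the boundary of $q$, with $q$ on its right. The edges of $T$ dual to edges of $R$ are incident with $q$. For such an edge $e$ put $\mu(e)=1$ if it is directed towards $q$, and $\mu(e)=-1$ if it is directed away from $q$. For all other directed edges put $\mu(e)=0$. Let $C$ be a positively oriented cycle of $T$ avoiding $p$. The curve $R$ enters the interior of $C$ when it crosses an edge of $C$ with $\mu=1$, and leaves it when it crosses an edge with $\mu=-1$. Therefore
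\begin{equation}\label{eq:mu}
\mu(C)=\kappa(C)-n_2 ,
\end{equation}
because $\kappa(C)$ and $n_2$ are the indicators of $v$ and of $b$ lying in the interior.

Call a directed edge an \textit{$r$-arc} if it is an edge of some $t\in B_3$ and its tail is $r(t)$. The vertices $p$ and $r(0)$ are tails of no $r$-arcs. Every other vertex is the tail of exactly two, and they belong to the same triangle. An \textit{$r$-path} is a directed path from $p'$ to $r(0)$ formed by $r$-arcs. It avoids $p$. The path $L(r,s)$ is an $r$-path.

\begin{lemma}\label{lem:path}
The number $\delta(L)-\mu(L)$ is the same for all $r$-paths $L$.
\end{lemma}

\begin{proof}
Let $L\neq L'$ be $r$-paths and let $x$ be the last vertex of their longest common initial segment. The two paths leave $x$ along the two edges at $x$ of the triangle $t$ with $r(t)=x$. Let $y$ be the first vertex of $L'$ after $x$ which lies on $L$. Then $y$ comes after $x$ on $L$, and the segments $xLy$ and $xL'y$ form a cycle $C$. Orient $C$ positively and use the notation of Lemma \ref{lem:disk}. We count the vertices of the closed disk whose preimage under $r$ lies in the interior.

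All $I$ interior vertices are counted.

Next, $t$ lies in the interior. Indeed, an edge of the digon $z$ followed by $p'Lx$ is a path from $p$ to $x$ which meets $C$ only in $x$. So its last edge reaches $x$ from the exterior. One of the two angles of $C$ at $x$ is the corner of $t$ and contains no edge, so this angle is the interior one. Each vertex of $C$ other than $x$ and $y$ is the image of the black face of the edge by which its segment leaves it. The triangle $t$ supplies two of the $\beta$ edges and only one vertex. Hence exactly $\beta-1$ vertices of $C-y$ are counted.

Finally, $y$ is counted if and only if $b$ lies in the interior. This is clear if $y=r(0)$. Otherwise the segment of $L$ from $y$ to $r(0)$ meets $C$ only in $y$. Its first edge belongs to the preimage of $y$, and its last vertex belongs to $b$. So these two faces lie on the same side of $C$.

Thus $n_3+n_2=I+(\beta-1)+n_2$. By Lemma \ref{lem:disk} and \eqref{eq:mu},
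\[
\delta(C)=\kappa(C)-n_2=\mu(C).
\]
The cycle $C$ traverses one segment forwards and the other backwards. So $\delta-\mu$ takes the same value on $xLy$ and on $xL'y$. Replacing $xLy$ by $xL'y$ in $L$, we obtain an $r$-path with the same value of $\delta-\mu$ and with a longer initial segment in common with $L'$. After finitely many such steps we reach $L'$.
\end{proof}

Denote the common value in Lemma \ref{lem:path} by $j(r)$. Put $\tau(r)=1$ if $q=r(t)$ for some $t\in B_3$ lying on $R$, and $\tau(r)=0$ otherwise. To \textit{reverse} a circuit of a pair means to exchange $r(t)$ and $s(t)$ for all triangles $t$ supplying its edges. The result is again a pair.

\begin{lemma}\label{lem:tau}
Let $(r,s)$ be a pair and let $L=L(r,s)$.
\begin{enumerate}
\item[($1$)] If $\tau(r)=0$, then $\mu(L)\in\{0,1\}$. If $\tau(r)=1$, then $\mu(L)\in\{0,-1\}$.
\item[($2$)] Reversing a circuit $C$ with $\kappa(C)=0$ changes none of $L$, $j(r)$, $\tau(r)$.
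\end{enumerate}
\end{lemma}

\begin{proof}
Let $t\in B_3$ lie on the face $q$ of $\Gamma$. Since $t\neq v,b$, its two edges on this face both belong to $R$ if $t$ lies on $R$, and neither belongs to $R$ otherwise. Hence an $r$-arc with tail $q$ has $\mu=-\tau(r)$.

The path $L$ enters $q$ at most once, and an entering edge contributes $0$ or $1$ to $\mu(L)$. If $\tau(r)=0$, a leaving edge contributes $0$. If $\tau(r)=1$ and $q$ lies on $L$, then $q\neq r(0)$, so $L$ has a leaving edge and it contributes $-1$. This proves $(1)$.

Reversing $C$ does not change $L$, nor therefore $j(r)=\delta(L)-\mu(L)$. It can affect $\tau(r)$ only if $C$ passes through $q$. By Lemma \ref{lem:circuit} and \eqref{eq:mu} we have $\mu(C)=0$. So the two triangles supplying the edges of $C$ at $q$ both lie on $R$, or neither does. The reversal replaces one of them by the other as the preimage of $q$. This proves $(2)$.
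\end{proof}

In Case $(a)$ we put $j(r)=\tau(r)=0$, and we read $\mu(L(r,s))$ as $0$.

\begin{proof}[\bf Proof of Theorem \ref{thm:tree}]
We first choose weights. Give the value $0$ to every black face of $T$, the value $1$ to every white triangle, and the value $-|W|$ to every white digon other than $w$. Give $w$ the value which makes the total zero. Since $\Gamma$ is connected, it carries a real flow with these net outflows. Dually, there is a real antisymmetric function $\alpha$ on the directed edges of $T$ whose sum around each face, traversed with the face on the left, is the value of that face.

For a circuit $C$ let $C^+$ be its positive orientation. Then $\alpha(C^+)$ is the total value of the faces in the interior. If $\kappa(C)=0$, then $\delta(C^+)=-3$, so the interior contains a white face. Hence
\begin{equation}\label{eq:signs}
\alpha(C^+)>0\ \text{ if }\kappa(C)=0,\qquad \alpha(C^+)<0\ \text{ if }\kappa(C)=2 .
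\end{equation}
The sum of $\alpha$ around a black triangle $t$ is zero. So there are numbers $a(t,x)$, $x\in V(t)$, such that the edge of $t$ from $x$ to $y$ has $\alpha$-value $a(t,x)-a(t,y)$. Put $a(r)=\sum_{t\in B_3}a(t,r(t))$. Reversing a positively oriented circuit $C$ decreases $a(r)$ by $\alpha(C^+)$.

By Lemma \ref{lem:exist} we can fix $\tau_0\in\{0,1\}$ such that some pair has $\tau(r)=\tau_0$. Let $\ii=\sqrt{-1}$. For real $\varepsilon$ define
\[
Z(\varepsilon)=\sum_{(r,s):\ \tau(r)=\tau_0}\varphi(r,s)\,\exp(\varepsilon a(r)),
\qquad
\varphi(r,s)=\sgn(s^{-1}r)\;\ii^{\,\delta(Q(r,s))+j(r)},
\]
where $s^{-1}r$ is a permutation of $A$. We prove the following two statements:
\begin{enumerate}
\item[($1$)] if $P(r)$ contains a cycle, then the terms with first state $r$ add up to zero,
\item[($2$)] $Z$ is not identically zero.
\end{enumerate}
Together they give a pair for which $P(r)$ is acyclic. As $P(r)$ has $|F|-1$ edges, it is then a spanning tree.

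\smallskip
We prove $(1)$. Fix $r$ and a cycle $C$ of $P(r)$, of length $k$. Let $(r,s)$ be a pair. Direct the edge of $P(r)$ belonging to $t\in B_3$ towards $s(t)$, and in Case $(b)$ direct the edge of $z$ towards $p'$. Every vertex other than $p$ is the head of exactly one edge, and $p$ is the head of none. So $C$ is a directed cycle avoiding $p$, and all its edges belong to triangles.

In each of these $k$ triangles replace $s(t)$ by the other end of the edge opposite to $r(t)$. This permutes the values of $s$ on $V(C)$ cyclically and gives a new pair $(r,s')$. Repeating the operation restores $s$. The factor $\sgn(s^{-1}r)$ is multiplied by $(-1)^{k-1}$. In each of the $k$ triangles the edge of $Q(r,s)$ is replaced by the other edge leaving $r(t)$, which has the opposite value of $\delta$. So the power of $\ii$ is multiplied by $(-1)^k$. Therefore $\varphi(r,s')=-\varphi(r,s)$, and $(1)$ follows.

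\smallskip
We prove $(2)$. Every circuit $C$ corresponds to a cycle of $s^{-1}r$ of length $|C|$. So it contributes to $\varphi(r,s)$ the factor $(-1)^{|C|-1}\ii^{\delta(C)}$. Since $|C|\equiv\delta(C)\pmod 2$, Lemma \ref{lem:circuit} gives the following values of this factor.
\[
\begin{array}{l|ccc}
 & \kappa(C)=0 & \kappa(C)=1 & \kappa(C)=2\\ \hline
\text{positive orientation} & \ii & 1 & -\ii\\
\text{negative orientation} & -\ii & 1 & \ii
\end{array}
\]
In Case $(b)$ the permutation has one more cycle, which contains $0$. Its length is one more than the length of $L=L(r,s)$, so its sign is $(-1)^{\delta(L)}$. The remaining factor of $\varphi(r,s)$ is therefore
\[
(-1)^{\delta(L)}\,\ii^{\,\delta(L)+j(r)}=\ii^{\,4\delta(L)-\mu(L)}=\ii^{-\mu(L)} .
\]

Call two pairs equivalent if one arises from the other by reversing some circuits with $\kappa\neq1$. By Lemmas \ref{lem:circuit} and \ref{lem:tau}$(2)$, the sum $Z$ runs over whole equivalence classes. Consider a class whose pairs have $c$ circuits with $\kappa\neq1$. Let $(r_0,s_0)$ be its member in which all these circuits are oriented negatively. The class contributes
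\[
\ii^{-\mu(L)}\exp(\varepsilon a(r_0))
\prod_{\kappa(C)=0}\ii\,\bigl(e^{\varepsilon\alpha(C^+)}-1\bigr)
\prod_{\kappa(C)=2}(-\ii)\bigl(e^{\varepsilon\alpha(C^+)}-1\bigr).
\]
By \eqref{eq:signs} this equals
\[
\ii^{-\mu(L)}\,(\ii\varepsilon)^{c}\prod_{\kappa(C)\neq1}|\alpha(C^+)|+O(\varepsilon^{c+1}),
\]
and the last product is positive.

Let $c$ be the least value occurring in the sum. The coefficient of $\varepsilon^c$ in $Z$ is $\ii^c$ times a non-empty sum of positive multiples of numbers $\ii^{-\mu(L)}$. By Lemma \ref{lem:tau}$(1)$ these numbers all lie in $\{1,-\ii\}$ if $\tau_0=0$, and all lie in $\{1,\ii\}$ if $\tau_0=1$. Such a sum cannot vanish. This proves $(2)$.
\end{proof}

\section{Hamilton paths in admissible graphs}

Fix a pair as in Theorem \ref{thm:tree}. By plane duality, the edges of $\Gamma$ which are not dual to edges of $P(r)$ form a spanning tree of $\Gamma$. In Case $(a)$ call this tree $H$. In Case $(b)$ the vertex $z$ is a leaf of it, and we let $H$ be the tree obtained by deleting $z$.

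Every black vertex $t$ of $H$ has degree $2$ in $H$, and both its edges in $H$ lie on the face which $r$ assigns to $t$. For a white vertex $u$, root $H$ at $u$ and join every black vertex of $H$ to its unique child. This gives a perfect matching $M_u$ of $H-u$.

\begin{lemma}\label{lem:ham}
Let $u$ be a white vertex of degree $2$. If some vertex of degree $1$ in $\Gamma-M_u$ lies on the face $p$, then $\Gamma-M_u$ is a Hamilton path of $\Gamma$.
\end{lemma}

\begin{proof}
The matching $M_u$ covers all vertices except $u$ and, in Case $(b)$, $z$. So in both cases $\Gamma-M_u$ has two vertices of degree $1$, and all its other vertices have degree $2$. It consists of one path and possibly some cycles.

Suppose that there is a cycle. An end of the path lies on $p$, so the path and the face $p$ are on the same side of every cycle. Choose a cycle $K$ whose other side $D$ is minimal with respect to inclusion. Then the open disk $D$ contains no vertex of $\Gamma$. So it is divided by some number $m$ of chords of $K$ into $m+1$ faces, none of which is $p$.

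Each of these faces is assigned by $r$ to a black vertex $t$ of $K$. The edge of $M_u$ at $t$ lies on that face and is not an edge of $K$. Hence it is one of the $m$ chords. Different faces give different vertices $t$, and so different chords. Thus $m+1\leqslant m$, a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:adm}]
$(a)$ Let $w,w',w''$ be the vertices of degree $2$ in any order, and take the root $p$ at $w$. The vertices of degree $1$ in $\Gamma-M_{w''}$ are $w$ and $w'$. By Lemma \ref{lem:ham} this graph is a Hamilton path from $w$ to $w'$.

If one face contains all three vertices, take it as $p$. Then Lemma \ref{lem:ham} applies to $M_w$, $M_{w'}$ and $M_{w''}$, all obtained from the same tree $H$. Every black vertex has an edge outside $H$, and this edge lies on all three paths.

$(b)$ The vertices of degree $1$ in $\Gamma-M_v$ are $w$ and $b$, and $w$ lies on $p$. Apply Lemma \ref{lem:ham}.
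\end{proof}

\section{Final results}

Let $G\in\mathcal C$. For a non-empty proper subset $X$ of $V(G)$ put $\overline X=V(G)\setminus X$, and let $\partial X$ be the set of edges between $X$ and $\overline X$. We have $|\partial X|\geqslant3$. If equality holds, we call $\partial X$ a \textit{$3$-cut}. It is \textit{trivial} if $X$ or $\overline X$ is a single vertex.

The numbers of edges of $\partial X$ with a black and with a white end in $X$ are congruent modulo $3$. So the ends in $X$ of the edges of a $3$-cut all have the same colour. If the $3$-cut is non-trivial, then both sides induce connected graphs, and the graph $G/X$ obtained by contracting $X$ to a vertex of that colour belongs to $\mathcal C$ (see \cite[Section 7]{mccuaig} or \cite[Section 4]{gsw}). We identify the edges of $G/X$ with edges of $G$. Hamilton cycles of $G/X$ and of $G/\overline X$ which omit the same edge of $\partial X$ combine to a Hamilton cycle of $G$. The same holds with a Hamilton path of $G/X$ in place of the first cycle, provided that the contracted vertex is not one of its ends.

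\begin{lemma}\label{lem:viol}
Let $K$ be a subgraph of $G\in\mathcal C$ which contains a white vertex and violates \eqref{eq:adm}. Then one of the following holds:
\begin{enumerate}
\item[($1$)] $K$ is spanning and misses at most one edge of $G$,
\item[($2$)] $K$ is an induced subgraph with at least two vertices, and $\partial V(K)$ is a $3$-cut whose ends in $K$ are black.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B_K$ and $W_K$ be the colour classes of $K$. We have
\[
\sum_{x\in B_K}(3-\deg_K x)+2\sum_{x\in W_K}(3-\deg_K x)=3\bigl(|B_K|+2|W_K|-|E(K)|\bigr)\leqslant3 .
\]
An edge of $G$ outside $K$ contributes to the left side $1$ for its black end and $2$ for its white end, whenever that end lies in $K$. If $K$ is spanning, we get $(1)$. Otherwise $|\partial V(K)|\geqslant3$ forces $K$ to be induced, with exactly three cut edges, all having their black ends in $K$. As $K$ also contains a white vertex, we get $(2)$.
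\end{proof}

\begin{lemma}\label{lem:apexadm}
Let $G\in\mathcal C$ have no non-trivial $3$-cut, and let $z$ be a black vertex such that $G-z$ is planar. Then every plane drawing of $G-z$ is admissible.
\end{lemma}

\begin{proof}
The graph $G-z$ is $2$-connected. If it has $k$ black vertices, then it has $k+1$ white vertices and $3k$ edges, so it gives equality in \eqref{eq:adm}. By Lemma \ref{lem:viol}, a subgraph violating \eqref{eq:adm} would contain all vertices of $G$ except a single white one. But it does not contain $z$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:apex}]
We may assume that $z$ is black, and we use induction on $|V(G)|$.

Suppose that $G$ has no non-trivial $3$-cut. By Lemma \ref{lem:apexadm} and Theorem \ref{thm:adm}$(a)$, the two neighbours of $z$ not incident with $e$ are joined by a Hamilton path of $G-z$. Together with $z$ it gives the required cycle.

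Now let $\partial X$ be a non-trivial $3$-cut with $z\notin X$. The graph $(G/X)-z$ is a minor of $G-z$, and so is planar. By induction $G/X$ has a Hamilton cycle avoiding $e$. It omits exactly one edge $g$ of $\partial X$. Deleting the contracted vertex from $G/\overline X$ leaves the planar graph $G[X]$. By induction $G/\overline X$ has a Hamilton cycle avoiding $g$. The two cycles combine to a Hamilton cycle of $G$ avoiding $e$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor:two}]
In case $(a)$ apply Theorem \ref{thm:apex} to an end of the edge.

In case $(b)$ colour the vertices black and white so that at most two edges are monochromatic. Counting the other edges from both colour classes shows that the numbers of black and of white monochromatic edges are congruent modulo $3$. So both numbers are $0$ or both are $1$. If they are $0$, Theorem \ref{thm:apex} applies directly. Otherwise subdivide the two monochromatic edges and join the two new vertices by an edge $e$. This operation preserves $3$-connectivity, so the new graph belongs to $\mathcal C$. It becomes planar when an end of $e$ is deleted. By Theorem \ref{thm:apex} it has a Hamilton cycle avoiding $e$, and this gives a Hamilton cycle of the original graph.
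\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:lace}]
We may assume that $w$ is white and $b$ is black, and we use induction on $|V(G)|$. A Hamilton path from $w$ to $b$ never contains the edge $wb$. So we may assume that $e=wz$ and $f=bv$ with $z\neq b$ and $v\neq w$. Then $e$ and $f$ are disjoint. One of the following cases occurs:
\begin{enumerate}
\item[($i_1$)] there is a non-trivial $3$-cut $\partial X$ with $w,b\notin X$,
\item[($i_2$)] there is a non-trivial $3$-cut $\partial X$ with $w\in X$ and $b\notin X$ whose ends in $X$ are white,
\item[($i_3$)] every non-trivial $3$-cut separates $w$ from $b$, and its ends on the side of $w$ are black.
\end{enumerate}

Case $(i_1)$. By induction $G/X$ has a Hamilton path from $w$ to $b$ avoiding $e$ and $f$. It omits exactly one edge of $\partial X$. By Theorem \ref{thm:apex}, the graph $G/\overline X$ has a Hamilton cycle omitting the same edge. Combine the two.

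Case $(i_2)$. The contracted vertex of $G/\overline X$ is black. By induction, for every $g\in\partial X$ it is joined to $w$ by a Hamilton path of $G/\overline X$ avoiding $e$ and $g$. Hence at least two edges of $\partial X$ occur in Hamilton paths of $G/\overline X$ from $w$ to the contracted vertex which avoid $e$. In the same way, at least two edges of $\partial X$ occur in Hamilton paths of $G/X$ from the contracted vertex to $b$ which avoid $f$. Some edge occurs on both sides. The union of the two corresponding paths is the required path.

Case $(i_3)$. Draw $G$ in the sphere and put $\Gamma=G-e-f$. We show that $\Gamma$ is admissible. It is connected. A bridge of $\Gamma$ would form a $3$-cut of $G$ together with $e$ and $f$. This cut would be non-trivial, because $e$ and $f$ are disjoint, and the white vertex $w$ would be one of its ends. This contradicts $(i_3)$. So $\Gamma$ has no bridge, and having maximum degree $3$ it is $2$-connected. It has $3|B|-2$ edges and $|B|=|W|$, so it gives equality in \eqref{eq:adm}.

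Suppose that a subgraph $K$ of $\Gamma$ with a white vertex violates \eqref{eq:adm}. Since $K$ misses $e$ and $f$, it satisfies condition $(2)$ of Lemma \ref{lem:viol}. If $\partial V(K)$ is trivial, then $K$ is $G$ with one vertex deleted, and so it contains $e$ or $f$. If $\partial V(K)$ is non-trivial, then $w\in V(K)$ by $(i_3)$. As $w$ is white, $e$ is not in the cut, and so $K$ contains $e$. Both conclusions are false. Thus $\Gamma$ is admissible.

The vertices $w$ and $z$ lie on the face of $\Gamma$ containing $e$. The vertices $v$ and $b$ lie on the face containing $f$. Theorem \ref{thm:adm}$(b)$ gives the required path.
\end{proof}

\begin{remark}\label{rem:sharp}
Let $\partial X$ be a non-trivial $3$-cut, let $w\in X$ be a white end of one of its edges $g$, and let $b\notin X$ be black. Then $X$ has one more white vertex than black vertices. Counting degrees in $X$ shows that a Hamilton path from $w$ to $b$ contains exactly one edge of $\partial X$. So it cannot begin with $g$. Hence in Theorem \ref{thm:lace} one cannot forbid two edges at $w$.
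\end{remark}

For the counting result we need one more notion. Let $z$ be a black vertex of $G\in\mathcal P$. Three Hamilton cycles form a \textit{$z$-triple} if they omit three different edges at $z$, while every other black vertex is incident with an edge common to all three.

\begin{lemma}\label{lem:triple}
For every black vertex $z$ of a graph $G\in\mathcal P$ there is a $z$-triple.
\end{lemma}

\begin{proof}
We use induction on $|V(G)|$. The neighbours of $z$ lie on one face of $G-z$. So, if there is no non-trivial $3$-cut, the lemma follows from Lemma \ref{lem:apexadm} and the last sentence of Theorem \ref{thm:adm}$(a)$.

Otherwise let $\partial X$ be a non-trivial $3$-cut with $z\notin X$, and take a $z$-triple of $G/X$. We extend its three cycles to $G$.

If the contracted vertex of $G/X$ is white, then the contracted vertex $y$ of $G/\overline X$ is black. Take a $y$-triple of $G/\overline X$, and combine each of our cycles with the member of this triple which omits the same edge of $\partial X$.

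If the contracted vertex of $G/X$ is black, then our cycles omit at most two different edges of $\partial X$. For each of these edges choose, by Theorem \ref{thm:apex}, one Hamilton cycle of $G/\overline X$ omitting it, and use only the chosen cycles as extensions. Two Hamilton cycles of a cubic graph have a common edge at every vertex.

In both cases we obtain a $z$-triple of $G$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{prop:count}]
Fix a cyclic order of the three edges at each black vertex. For Hamilton cycles $H$ and $H'$ define a vector $\omega(H,H')\in\mathbb R^B$ as follows. Its coordinate at $t$ is $0$ if $H$ and $H'$ omit the same edge at $t$. It is $1$ if the edge omitted by $H'$ immediately follows the edge omitted by $H$, and it is $-1$ otherwise. Then $\omega(H',H)=-\omega(H,H')$. Put
\[
\Omega(H_1,H_2,H_3)=\omega(H_1,H_2)+\omega(H_2,H_3)+\omega(H_3,H_1).
\]
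The coordinate of this vector at $t$ is $\pm3$ if the three cycles omit three different edges at $t$, and it is $0$ otherwise. So a $z$-triple gives a non-zero multiple of the unit vector at $z$. By Lemma \ref{lem:triple} the vectors $\Omega(H_1,H_2,H_3)$ span $\mathbb R^B$, which has dimension $n/2$.

Fix a Hamilton cycle $H_0$. By antisymmetry,
\[
\Omega(H_1,H_2,H_3)=\Omega(H_0,H_1,H_2)+\Omega(H_0,H_2,H_3)+\Omega(H_0,H_3,H_1).
\]
Moreover, $\Omega(H_0,H,H')$ changes sign when $H$ and $H'$ are exchanged, and it vanishes if two of its arguments coincide. Hence $\mathbb R^B$ is spanned by $\binom{h-1}{2}$ vectors, and $(h-1)(h-2)\geqslant n$.
\end{proof}

\end{document}
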